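\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-2}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{An exact product formula for fermion reflection from the sine-Gordon kink}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dirac fermions whose mass term rotates through the angle $N\pi$ across a sine-Gordon kink are studied for every positive integer $N$. The case $N=2$ is Loginov's isodoublet model. It is shown that the ratio of the reflection and transmission coefficients is the square of a product of three factors: an explicit function, the determinant of a Jacobi matrix of order $N-1$, and the spectral determinant of a self-adjoint Sturm--Liouville problem on the segment between two complex singularities of the kink. This gives a complete classification of the reflectionless states. For $N=2$, they are absent in one channel and form infinitely many branches in the other, with limiting fermion velocities $1,1/2,1/3,\ldots$. The number of bound states is determined for every fermion mass. Exact sum rules and explicit two-sided bounds are obtained for the masses at which new levels appear. The constants previously fitted to numerical data are derived in closed form.
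\end{abstract}

\maketitle

\section{\label{sec:I}Introduction}

A topological soliton changes the spectrum of any fermion coupled to it. It binds some states, scatters the others, and may polarize the Dirac sea \cite{JR,GW}. For the $\phi^4$ kink, the Dirac equation is hypergeometric and the scattering coefficients are explicit. The sine-Gordon kink is more difficult. With the ordinary Yukawa coupling, its nonzero fermionic modes have been studied numerically \cite{Gani}.

Loginov \cite{Loginov} coupled the sine-Gordon field to a fermionic isodoublet in a way that respects the periodicity of the field. He split the Dirac equation into a diagonal and an antidiagonal channel, expressed the transmission and reflection coefficients $T$ and $R$ through Wronskians of local Heun functions, and found the zero modes. The dependence of the scattering on the fermion mass, the number of bound states, and the masses at which they appear were then obtained numerically. A recent analysis of the same equation \cite{Blas} also relies on matching local Heun solutions.

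A chiral rotation turns the problem into the Dirac equation with a hyperbolic secant potential. That equation is solvable at zero energy \cite{SY,HRP}, and Hartmann and Portnoi found isolated bound states of it in terms of Heun polynomials \cite{HP}. For general Heun equations, the connection coefficients can be expanded in conformal blocks or continued fractions \cite{BILT,LN}. It is also known from black hole physics that scattering coefficients are fixed by traces of monodromy matrices \cite{CLMR,NC}, and we use this idea below. These representations do not by themselves show where the reflection vanishes or how many levels exist.

In this paper we show that, for the kink, the relevant monodromy trace is governed by a \emph{self-adjoint} eigenvalue problem. In the model of Ref.~\cite{Loginov}, the result for a fermion of mass $M$, momentum $k$, and energy $\varepsilon$ is
\begin{equation}
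\frac{R}{T}=\left[\frac{4\pi M\varepsilon}{(1+4k^2)\sinh\pi k}\right]^2
\prod_{n=1}^{\infty}\left(1\mp\frac{\varepsilon}{E_n(k)}\right)^{2}.
\label{main2}
\end{equation}
The upper (lower) sign refers to the diagonal (antidiagonal) channel. The numbers $E_n(k)>k$ are the eigenvalues of a Sturm--Liouville problem on a finite interval, and they do not depend on $M$. We derive the corresponding formula for every chiral angle $N\pi$ with integer $N$. It yields all reflectionless states, the exact number of bound states, and sum rules for the critical masses. It also gives the exact laws behind the numerical fits of Ref.~\cite{Loginov}.

Section~\ref{sec:II} introduces the model. The product formula and the reflectionless states are obtained in Sec.~\ref{sec:III}, and the bound states are treated in Sec.~\ref{sec:IV}. Section~\ref{sec:V} deals with limiting regimes, and Sec.~\ref{sec:VI} contains a summary. Appendix~\ref{app:A} computes a Frobenius coefficient, and Appendix~\ref{app:B} proves the required estimates.

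We set $\hbar=c=1$ and measure all quantities in units of the meson mass $m$.

\section{\label{sec:II}Model, symmetries, and Dirac equation}

We consider the Lagrangian density
\begin{equation}
\mathcal L=\frac1\lambda\left[\frac12\partial_\mu\phi\,\partial^\mu\phi-(1-\cos\phi)\right]
+i\bar\psi\gamma^\mu\partial_\mu\psi
-M\bar\psi\left(\tau_1\cos\frac{N\phi}{2}+\tau_2\sin\frac{N\phi}{2}\right)\psi .
\end{equation}
Here $M>0$, $\gamma^0=\sigma_1$, and $\gamma^1=-i\sigma_2$. The Pauli matrices $\sigma_j$ and $\tau_j$ act on the first (spinor) and second (isospinor) index of $\psi_{ia}$, respectively. Unless stated otherwise, $N$ is a positive integer. The shift $\phi\to\phi+2\pi$, accompanied by $\psi\to\tau_3\psi$ for odd $N$, is then a symmetry. The model of Ref.~\cite{Loginov} corresponds to $N=2$.

As in that work, the kink $\phi_{\rm k}=4\arctan e^x$ is treated as an external field. Let $\Theta=N\phi_{\rm k}/2$, so that $\Theta'=N\sech x$. For a state of energy $\varepsilon$, the diagonal components satisfy
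\begin{equation}
\psi_{11}'=i\varepsilon\psi_{11}-iMe^{-i\Theta}\psi_{22},\qquad
\psi_{22}'=iMe^{i\Theta}\psi_{11}-i\varepsilon\psi_{22}.
\end{equation}
The antidiagonal pair $(\psi_{12},\psi_{21})$ satisfies the same system with $\Theta\to-\Theta$. We put
\begin{equation}
\begin{aligned}
\Psi&=(e^{i\Theta/2}\psi_{11},\;e^{-i\Theta/2}\psi_{22})^T, & E&=\varepsilon &&\text{(diagonal channel)},\\
\Psi&=(e^{i\Theta/2}\psi_{21},\;-e^{-i\Theta/2}\psi_{12})^T, & E&=-\varepsilon &&\text{(antidiagonal channel)}.
\end{aligned}
\end{equation}
Both channels are then described by one equation,
\begin{equation}
\Psi'=\left(A+\frac{iN}{2}\,\sigma_3\sech x\right)\Psi,\qquad A=iE\sigma_3+M\sigma_2,
\label{dirac}
\end{equation}
where $A^2=-k^2$ and $k^2=E^2-M^2$. For antifermions the two channels are interchanged, so we take $\varepsilon>0$ in the scattering problem.

Equation~(\ref{dirac}) conserves the current $\Psi^\dagger\sigma_3\Psi$ and the Wronskian $\det(\Psi_1,\Psi_2)$ of any two solutions. It is invariant under the parity transformation $\Psi(x)\to\sigma_1\Psi(-x)$ and under $\Psi\to\sigma_1\Psi^*$.

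\section{\label{sec:III}Fermion-kink scattering}

The coefficients of Eq.~(\ref{dirac}) have period $2\pi i$. Their only poles in the strip $0\le\operatorname{Im}x\le2\pi$ are $x=i\pi/2$ and $x=3i\pi/2$. Let $\mathcal U$ be the monodromy around the positively oriented rectangle with vertices $\pm L$ and $\pm L+2\pi i$, where $L>0$. We shall calculate $\tr\mathcal U$ in two ways.

We first use the sides of the rectangle. In the variables $e^{\mp x}$, the points $x=\pm\infty$ are regular singular points, and for real $k$ their exponents do not differ by a nonzero integer. Hence there are fundamental matrices $Y_\pm=B_\pm(x)e^{Ax}$, where $B_\pm$ is $2\pi i$-periodic for $\pm\operatorname{Re}x>0$ and tends to the identity as $x\to\pm\infty$. On the real axis, $Y_-=Y_+\mathcal C$ with a constant matrix $\mathcal C$.

For $k>0$, we use the eigenvectors of $A$, normalized to currents $\pm1$, as a basis. Then $\mathcal C\in SU(1,1)$, $|\mathcal C_{11}|^2=1/T$, and $|\mathcal C_{12}|^2=R/T$. By periodicity, transport along the upper side of the rectangle is inverse to transport along the lower side. Therefore
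\begin{equation}
\tr\mathcal U=\tr\left(e^{-2\pi iA}\mathcal C^{-1}e^{2\pi iA}\mathcal C\right)
=2|\mathcal C_{11}|^2-2|\mathcal C_{12}|^2\cosh4\pi k
=2-4\,\frac RT\,\sinh^22\pi k .
\label{trace1}
\end{equation}

Next we contract the rectangle onto the segment joining the two poles. We set $x=i(\pi/2+\vartheta)$ with $0<\vartheta<\pi$, write $s=\tan(\vartheta/2)$, and denote $d/d\vartheta$ by a dot. For $\Psi=(p,q)^T$, Eq.~(\ref{dirac}) becomes the real system
\begin{equation}
\dot p=wp+Mq,\qquad \dot q=-Mp-wq,\qquad w=\frac{N}{2\sin\vartheta}-E .
\label{dual}
\end{equation}
Its exponents at $\vartheta=0$ are $\pm N/2$. The solution with exponent $N/2$ can be written as
\begin{equation}
\Psi_0=s^{N/2}\left(y,\;\frac{\dot y+Ey}{M}\right)^T,
\label{psi0}
\end{equation}
where $y$ is analytic at $\vartheta=0$ and satisfies
\begin{equation}
\sin\vartheta\,(\ddot y-k^2y)+N(\dot y+Ey)=0,\qquad y(0)=1 .
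\label{yeq}
\end{equation}
Since $d(s^N)/d\vartheta=Ns^N/\sin\vartheta$, this is equivalent to the Volterra equation
\begin{equation}
\dot y(\vartheta)=s(\vartheta)^{-N}\int_0^\vartheta s(\vartheta')^N
\left(k^2-\frac{NE}{\sin\vartheta'}\right)y(\vartheta')\,d\vartheta',\qquad y(0)=1 .
\label{volterra}
\end{equation}
The right-hand side is bounded by $(|E|+|k|^2/N)\max_{[0,\vartheta]}|y|$. The iterations therefore converge uniformly on $[0,\pi]$, the derivative $\dot y$ is bounded, and
\begin{equation}
\Delta(E,k)\equiv y(\pi)
\end{equation}
is an entire function of $E$ and $k^2$.

Because the exponents differ by the integer $N$, the second solution at $\vartheta=0$ has the form
\begin{equation}
\widetilde\Psi_0=s^{-N/2}\left[(0,1)^T+O(s)\right]+b\,\Psi_0\ln s,\qquad \det(\Psi_0,\widetilde\Psi_0)=1,
\label{psitilde}
\end{equation}
where the expression in square brackets is analytic at $s=0$. It is shown in Appendix~\ref{app:A} that
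\begin{equation}
b=\frac{(2N)^N}{N!\,(N-1)!}\,M\det[E-J(k)] .
\label{bcoef}
\end{equation}
Here $J(k)$ is the symmetric tridiagonal matrix of order $N-1$ with entries
\begin{equation}
J_{jj}=\left(1-\frac{2j}{N}\right)k,\qquad
J_{j,j+1}=\frac{\sqrt{j(j+1)(N-j)(N-j-1)}}{2N},
\label{J}
\end{equation}
and the determinant is equal to one for $N=1$. The relabeling $j\to N-j$ turns $J(k)$ into $J(-k)$. Reversing the signs of alternate basis vectors then gives $-J(k)$. Thus the determinant is even in $k$, and the spectrum of $J(k)$ is symmetric about zero.

By Eq.~(\ref{psitilde}), a circuit around $\vartheta=0$ acts on an arbitrary solution as
\begin{equation}
\Psi\to(-1)^N\left[\Psi+2\pi i\,b\det(\Psi_0,\Psi)\,\Psi_0\right].
\label{mono}
\end{equation}
System (\ref{dual}) is invariant under the involution $(\mathcal R\Psi)(\vartheta)=\sigma_1\Psi(\pi-\vartheta)$. This map preserves the orientation of loops and reverses the sign of Wronskians. A circuit around $\vartheta=\pi$ therefore acts by Eq.~(\ref{mono}) with $\Psi_0\to\mathcal R\Psi_0$ and $b\to-b$. Evaluating the Wronskian at $\vartheta\to0$, where $\dot y+Ey$ vanishes, we find
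\begin{equation}
\det(\Psi_0,\mathcal R\Psi_0)=y(0)\,y(\pi)=\Delta .
\label{wronsk}
\end{equation}
For two maps of the form $\mathcal G_jv=v+g_j\det(e_j,v)\,e_j$, direct multiplication gives
\begin{equation}
\tr(\mathcal G_1\mathcal G_2)=2-g_1g_2\det(e_1,e_2)^2 .
\label{unip}
\end{equation}
The rectangle is homotopic to the product of the two circuits. Hence, for all real $E$,
\begin{equation}
\tr\mathcal U=2-4\pi^2b^2\Delta^2 .
\label{trace2}
\end{equation}
Comparison with Eq.~(\ref{trace1}) yields
\begin{equation}
\sqrt{R/T}=\frac{\pi\,|b\,\Delta(E,k)|}{\sinh2\pi k}.
\label{RT}
\end{equation}

We now fix $k\ge0$ and study the zeros of $\Delta$ in the complex $E$-plane. Equation~(\ref{yeq}) has the Sturm--Liouville form
\begin{equation}
-\frac{d}{d\vartheta}\left(s^N\dot y\right)+k^2s^Ny=E\,\frac{Ns^N}{\sin\vartheta}\,y .
\label{SL}
\end{equation}
Its exponents are $0$ and $1-N$ at $\vartheta=0$, and $0$ and $N+1$ at $\vartheta=\pi$. The associated Rayleigh quotient is
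\begin{equation}
\mathcal Q[y]=\frac{\int_0^\pi s^N\left(|\dot y|^2+k^2|y|^2\right)d\vartheta}{\|y\|^2},\qquad
\|y\|^2=\int_0^\pi\frac{Ns^N}{\sin\vartheta}\,|y|^2\,d\vartheta .
\label{rayleigh}
\end{equation}
For a solution of Eq.~(\ref{SL}), both integrals converge exactly when it is regular at $0$ and is $O[(\pi-\vartheta)^{N+1}]$ at $\pi$. The zeros of $\Delta$ are therefore the eigenvalues of the self-adjoint problem defined by $\mathcal Q$. Its spectrum is discrete (Appendix~\ref{app:B}). Integration by parts gives
\begin{equation}
\mathcal Q[y]-k=\|y\|^{-2}\int_0^\pi s^N|\dot y+ky|^2\,d\vartheta .
\label{square}
\end{equation}
Since $e^{-k\vartheta}$ does not vanish at $\pi$, the eigenvalues satisfy
\begin{equation}
k<E_1(k)<E_2(k)<\cdots .
\end{equation}
At an eigenvalue, Green's identity for $y$ and $\partial_Ey$ reads $(s^N\dot y)|_{\vartheta=\pi}\,\partial_E\Delta=\|y\|^2$, so all zeros of $\Delta$ are simple.

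According to Appendix~\ref{app:B}, the order of $\Delta$ as an entire function of $E$ is at most $1/2$. Hadamard's factorization theorem then gives
\begin{equation}
\Delta(E,k)=\Delta(0,k)\prod_{n=1}^\infty\left(1-\frac{E}{E_n(k)}\right).
\label{hadamard}
\end{equation}
At $E=0$, Eq.~(\ref{yeq}) is solved by $y={}_2F_1\bigl(ik,-ik;\frac{N+1}{2};\sin^2\frac\vartheta2\bigr)$. Gauss's summation formula shows that
\begin{equation}
\Delta(0,k)=\frac{\Gamma\left(\frac{N+1}{2}\right)^2}{\left|\Gamma\left(\frac{N+1}{2}+ik\right)\right|^2}.
\label{gauss}
\end{equation}
Combining Eqs.~(\ref{bcoef}), (\ref{RT}), (\ref{hadamard}), and (\ref{gauss}), we arrive at the main result. For every positive integer $N$ and all $M>0$ and $k>0$,
\begin{equation}
\boxed{\;
\sqrt{\frac RT}=\frac{\pi(2N)^N}{N!\,(N-1)!}\,
\frac{\Gamma\left(\frac{N+1}{2}\right)^2}{\left|\Gamma\left(\frac{N+1}{2}+ik\right)\right|^2}\,
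\frac{M\,\bigl|\det[\varepsilon-J(k)]\bigr|}{\sinh2\pi k}\,
\prod_{n=1}^\infty\left|1\mp\frac{\varepsilon}{E_n(k)}\right| \;}
\label{main}
\end{equation}
with the upper sign in the diagonal channel and the lower sign in the antidiagonal one. Together with $R+T=1$, this determines both coefficients. For $N=2$ we have $J=0$, and Eq.~(\ref{main}) reduces to Eq.~(\ref{main2}).

The normalization can be checked in the limit $M\to0$. At $E=\pm k$, Eq.~(\ref{yeq}) has the solution $y=e^{\mp k\vartheta}$, so that
\begin{equation}
\Delta(\pm k,k)=e^{\mp\pi k}.
\label{lightcone}
\end{equation}
For $N=2$, Eq.~(\ref{RT}) then gives $\sqrt{R/T}\simeq8\pi Mk\,e^{\mp\pi k}/\sinh2\pi k$. This coincides with the Born amplitude $M|\int(e^{\pm i\Theta}-1)e^{2ikx}dx|$.

Equation~(\ref{main}) shows that the reflectionless states consist of exactly two families.

(i) In the diagonal channel, $R=0$ whenever $\varepsilon=E_n(k)$. For each momentum $k$, the kink is thus transparent at the infinite sequence of fermion masses
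\begin{equation}
\mathcal M_n(k)=\sqrt{E_n(k)^2-k^2},\qquad n=1,2,\ldots .
\label{branches}
\end{equation}

(ii) In both channels, $R=0$ on the algebraic curve $\det[\varepsilon-J(k)]=0$. This family is empty for $N=1$ and $N=2$. For $N=3$, it is the ellipse $8k^2+9M^2=1$.

In particular, the antidiagonal channel is never reflectionless for $N\le2$. In that case the right-hand side of Eq.~(\ref{main}) is positive and increases with $M$, so $T$ decreases strictly with $M$ at each fixed $k$. This proves the monotonic shift of the transmission curves observed in Ref.~\cite{Loginov}. For any $N$, the two channels are related by
\begin{equation}
\frac{R_{\rm d}}{T_{\rm d}}=\frac{R_{\rm a}}{T_{\rm a}}\prod_{n=1}^\infty
\left(\frac{E_n(k)-\varepsilon}{E_n(k)+\varepsilon}\right)^2 ,
\end{equation}
and hence $T_{\rm d}\ge T_{\rm a}$ for all masses and momenta.

The spectrum $E_n(k)$ also controls the scattering when $N>0$ is not an integer. Equations (\ref{trace1})--(\ref{volterra}) and (\ref{wronsk}) remain valid, and so does the Sturm--Liouville description of the zeros of $\Delta$. For $N<1$, the condition at $\vartheta=0$ is the natural one, $s^N\dot y=0$. There is now no logarithm in Eq.~(\ref{psitilde}). In the basis $(\Psi_0,\widetilde\Psi_0)$, the two circuits act as $D$ and $\mathcal RD\mathcal R$, where
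\begin{equation}
D=\begin{pmatrix}e^{i\pi N}&0\\0&e^{-i\pi N}\end{pmatrix},\qquad
\mathcal R=\begin{pmatrix}\alpha&\widetilde\Delta\\ \Delta&-\alpha\end{pmatrix},\qquad
\alpha^2+\Delta\widetilde\Delta=1 .
\end{equation}
The form of $\mathcal R$ follows from $\mathcal R^2=1$, $\det\mathcal R=-1$, and Eq.~(\ref{wronsk}). We obtain $\tr\mathcal U=2-4\alpha^2\sin^2\pi N$. At a zero of $\Delta$ we have $\alpha^2=1$, which gives the exact value
\begin{equation}
T_{\rm d}=\frac{\sinh^22\pi k}{\sinh^22\pi k+\sin^2\pi N}\qquad\text{at }\varepsilon=E_n(k).
\label{nonint}
\end{equation}
At such a point, $\mathcal R\Psi_0=\alpha\Psi_0$. Near $\vartheta=\pi$, the upper component of $\mathcal R\Psi_0$ is negative by Eq.~(\ref{q0}). The upper component of $\Psi_0$ has the sign $(-1)^{n-1}$ there, because $y$ has $n-1$ nodes. Thus $\alpha=(-1)^n$. Since $\alpha$ is real and continuous for $E>k$, there is a reflectionless energy strictly between any two consecutive eigenvalues $E_n(k)$. In the rest of the paper, $N$ is again an integer.

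\section{\label{sec:IV}Fermionic bound states}

We now count the bound states of Eq.~(\ref{dirac}). Each of them gives one diagonal state of energy $E$ and one antidiagonal state of energy $-E$. We use the standard Pr\"ufer angle method \cite{Weidmann} and the familiar connection between half-bound states and transparency at zero momentum \cite{DKC}.

Let $E=M\cos\beta$ and $\kappa=M\sin\beta$, where $0\le\beta\le\pi$. Let $\Psi_L$ be the solution that behaves as $e^{\kappa x}e$ for $x\to-\infty$, where $e=(e^{-i\beta/2},e^{i\beta/2})^T$. Its Frobenius series in $e^x$ has denominators $j(j+2\kappa)$, so it is analytic in $\beta$ and $M$ up to and including $\kappa=0$. We can write $\Psi_L=\rho\,(e^{i\chi/2},e^{-i\chi/2})^T$ with $\rho>0$, where
\begin{equation}
\chi'=N\sech x+2E-2M\cos\chi,\qquad \rho'=-M\rho\sin\chi,\qquad \chi(-\infty)=-\beta .
\label{prufer}
\end{equation}
The Wronskian of $\Psi_L$ and its parity image $\Psi_R$ is $2i\rho(0)^2\sin X$, where $X=\chi(0)$. The bound states are therefore the solutions of $X\in\pi\mathbb Z$ with $|E|<M$.

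Equation~(\ref{prufer}) implies $(\rho^2\partial_E\chi)'=2\rho^2$, so $X$ increases strictly with $E$. Let $X_\pm(M)$ be its values at $E=\pm M$. The number $n_b$ of bound states is then the number of multiples of $\pi$ in the open interval $(X_-,X_+)$. Differentiating along the lines $E=\pm M$, we find $(\rho^2\partial_M\chi)'=2\rho^2(\pm1-\cos\chi)$. It follows that
\begin{equation}
\frac{dX_+}{dM}>0,\qquad \frac{dX_-}{dM}<0,\qquad X_+(0)=\frac{\pi N}{2},\qquad X_-(0)=\frac{\pi N}{2}-\pi .
\label{Xmono}
\end{equation}
For small $M$, there is thus one level if $N$ is odd, and there are two if $N$ is even. One more level is added whenever $M$ passes a zero of $\sin X_+$ or $\sin X_-$, and no level is ever lost.

These zeros are located by the monodromy. At $E=\pm M$, the matrix $A$ is nilpotent and acts as $Av=\mp iM\det(e,v)\,e$. The vertical sides of the rectangle then act as the maps in Eq.~(\ref{unip}), with $e_1=\Psi_R$, $e_2=\Psi_L$, and $g_1=-g_2=\pm2\pi M$. Comparing the resulting trace with Eq.~(\ref{trace2}), we obtain
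\begin{equation}
2M\rho(0)^2\,|\sin X_\pm(M)|=|b\,\Delta|_{E=\pm M,\;k=0}.
\label{threshold}
\end{equation}
The positive zeros of $\sin X_-$ are therefore the positive eigenvalues of $J(0)$. The positive zeros of $\sin X_+$ are the same eigenvalues together with the critical masses
\begin{equation}
M_n\equiv E_n(0).
\end{equation}
By Eq.~(\ref{Xmono}), all these zeros are simple, so no $M_n$ is an eigenvalue of $J(0)$. The spectrum of $J(0)$ is simple and symmetric, and it contains zero exactly when $N$ is even. We conclude that, for every $M>0$, the number of bound states in each channel is
\begin{equation}
n_b=1+\#\{\mu\in\operatorname{spec}J(0):|\mu|<M\}+\#\{n:M_n<M\}.
\label{count}
\end{equation}

For $N=2$, this reads $n_b=2+\#\{n:M_n<M\}$, and all new levels come from the edge $E=+M$. This proves, for all masses, the level pattern found numerically in Ref.~\cite{Loginov}. For $N\ge3$, finitely many levels also come from the edge $E=-M$, and they do so at algebraic values of the mass. These values are $1/3$ for $N=3$ and $\sqrt6/4$ for $N=4$, in agreement with the $\kappa\to0$ limits of the polynomial solutions of Ref.~\cite{HP}.

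The critical masses obey exact sum rules. From Eqs.~(\ref{hadamard}) and (\ref{gauss}), up to terms of third order in $E$ and $k$,
\begin{equation}
\ln\Delta=\psi^{(1)}\!\left(\tfrac{N+1}{2}\right)k^2-E\sum_nM_n^{-1}-\frac{E^2}{2}\sum_nM_n^{-2}+\cdots,
\end{equation}
where $\psi^{(1)}$ is the trigamma function. At $E=k$, the left-hand side equals $-\pi k$ by Eq.~(\ref{lightcone}). Hence
\begin{equation}
\sum_{n=1}^\infty\frac1{M_n}=\pi,\qquad
\sum_{n=1}^\infty\frac1{M_n^2}=2\psi^{(1)}\!\left(\frac{N+1}{2}\right).
\label{sumrules}
\end{equation}
The first sum is independent of $N$. For $N=2$, the second is equal to $\pi^2-8$.

The individual eigenvalues can also be localized. In Appendix~\ref{app:B} we prove that, for all $n\ge1$ and $k\ge0$,
\begin{equation}
-a(N^2+1)<NE_n(k)-2a\left(n+N-\tfrac12\right)^2<k^2,\qquad
a=\frac{\pi^3}{\Gamma(1/4)^4}=0.1794\ldots .
\label{bounds}
\end{equation}
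For $N=2$ and $k=0$, this becomes
\begin{equation}
a\left[\left(n+\tfrac32\right)^2-\tfrac52\right]<M_n<a\left(n+\tfrac32\right)^2 .
\label{bounds2}
\end{equation}
These intervals are disjoint and have a fixed length, while their separation grows with $n$. They give $n_b$ in elementary terms whenever $M$ lies outside them, and to within one otherwise.

The function $\Delta$ also constrains the level energies. A bound state equals $e^{\mp\kappa x}$ times a $2\pi i$-periodic function for $\pm\operatorname{Re}x>0$. It is therefore an eigenvector of $\mathcal U$ with eigenvalue $e^{-4\pi i\kappa}$. Since $\det\mathcal U=1$, Eq.~(\ref{trace2}) shows that every bound state satisfies
\begin{equation}
\pi\,|b\,\Delta(E,i\kappa)|=|\sin2\pi\kappa| .
\label{quant}
\end{equation}
Let us apply this condition for $N=2$, where $b=8ME$, to the level that appears at $M_n$. As $M\to M_n$ from above, $\kappa\to0$ and $E=M-O(\kappa^2)$. Equations (\ref{hadamard}) and (\ref{quant}) then give $\kappa\simeq4M_n(M-M_n)\prod_{j\ne n}|1-M_n/M_j|$. Thus
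\begin{equation}
\frac{E}{M}=1-\beta_n(M-M_n)^2+O\left[(M-M_n)^3\right],\qquad
\beta_n=8\prod_{j\ne n}\left(1-\frac{M_n}{M_j}\right)^2 .
\label{beta}
\end{equation}
For the two levels present at small $M$, Eq.~(\ref{quant}) gives $\kappa=4M|E|\,[1+O(M)]$, so that $|E|/M=1-8M^2+O(M^3)$. The quadratic law was observed in Ref.~\cite{Loginov} and explained there qualitatively, without the values of the coefficients.

\section{\label{sec:V}Limiting regimes and comparison with earlier numerical results}

We begin with the reflectionless branches (\ref{branches}) at large momentum. Appendix~\ref{app:B} shows that the fermion velocity on the $n$th branch has the limit
\begin{equation}
\lim_{k\to\infty}\frac{k}{E_n(k)}=\frac{N}{N+2\lfloor n/2\rfloor}.
\label{velocity}
\end{equation}
For $N=2$, the limits are $1,\frac12,\frac12,\frac13,\frac13,\ldots$. Each branch starts at $\mathcal M_n(0)=M_n$, and Eq.~(\ref{velocity}) implies $\mathcal M_n(k)\to\infty$ for $n\ge2$.

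The first branch behaves differently. In Eq.~(\ref{square}), take the trial function $e^{-k\vartheta}$ multiplied by a fixed cutoff that equals one near $0$ and vanishes near $\pi$. This shows that $E_1(k)-k$ is exponentially small at large $k$, so $\mathcal M_1(k)\to0$. The branches are continuous and do not intersect. Consequently, the diagonal channel has at least one reflectionless momentum $k>0$ if $M<M_1$, and at least $n-1$ such momenta if $M>M_n$.

We next consider the momentum $k_{1/2}$ at which $T=R=1/2$. For $N=2$ and small $\varepsilon$, Eqs.~(\ref{main2}) and (\ref{sumrules}) give $\sqrt{R/T}=(4M\varepsilon/k)[1\mp\pi\varepsilon+O(\varepsilon^2)]$. Light fermions therefore have
\begin{equation}
k_{1/2}=4M^2\left[1\mp\pi M+O(M^2)\right].
\label{light}
\end{equation}
The lower sign is to be compared with the fit $k_{1/2}\approx4.2M^2$ reported in Ref.~\cite{Loginov} for the antidiagonal channel.

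For heavy fermions in the diagonal channel, we substitute the asymptotic formula (\ref{Deltaasym}) into Eq.~(\ref{RT}). The constant factors cancel. Uniformly for $k$ in any bounded interval,
\begin{equation}
\frac{R_{\rm d}}{T_{\rm d}}=\frac{\left[\cos\left(\ell\sqrt{NM}\right)+O(M^{-1/2})\right]^2}{\sinh^22\pi k},\qquad
\ell=\frac{\Gamma(1/4)^2}{\sqrt{2\pi}} .
\label{heavy}
\end{equation}
In this range of momenta,
\begin{equation}
k_{1/2}=\frac1{2\pi}\arsinh\left|\cos\left(\ell\sqrt{NM}\right)\right|+O(M^{-1/2}).
\end{equation}
The limiting amplitude of the oscillations is $\ln(1+\sqrt2)/(2\pi)=0.1402\ldots$ for every $N$. Reference~\cite{Loginov} found an amplitude of about $0.14$ and the law $M_n\sim0.18\,n^2$. The exact value of the second constant is the number $a$ in Eq.~(\ref{bounds}).

Finally, we consider heavy fermions in the antidiagonal channel. Since $\Delta(-\varepsilon,k)\ge1$, Eq.~(\ref{RT}) shows that $R/T$ is large for $k\le1$. For $k\ge1$ and large $M$, we have $\ln|b|=O(\ln\varepsilon)$, and Eq.~(\ref{growth}) gives
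\begin{equation}
\frac12\ln\frac{R_{\rm a}}{T_{\rm a}}=\sqrt{N\varepsilon}\;\frac{I(z)-2\pi}{\sqrt z}+O(\ln\varepsilon),\qquad
z=\frac{N\varepsilon}{k^2},\qquad I(z)=\int_0^\pi\sqrt{1+\frac{z}{\sin\vartheta}}\;d\vartheta .
\end{equation}
Here $I'(z)>0$ and $I(1)=2\int_0^1[u(1-u)]^{-1/2}du=2\pi$. The function $[I(z)-2\pi]/\sqrt z$ thus has a single simple zero at $z=1$, and it stays away from zero as $z\to0$ and $z\to\infty$. The equality $R=T$ requires $z=1+O(\varepsilon^{-1/2}\ln\varepsilon)$. This implies $\varepsilon=M+O(1)$ and
\begin{equation}
k_{1/2}=\sqrt{NM}+O(\ln M).
\end{equation}
For $N=2$, the coefficient $\sqrt2$ accounts for the fit $k_{1/2}\approx1.43M^{1/2}$ of Ref.~\cite{Loginov}.

\section{\label{sec:VI}Conclusion}

Fermion scattering on the sine-Gordon kink has been reduced to a self-adjoint spectral problem on a finite interval. When the chiral angle is a multiple of $\pi$, the monodromies around the two complex singularities of the kink are unipotent up to a sign. The trace of their product then factorizes, which leads to the product formula (\ref{main}).

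One family of eigenvalues $E_n(k)$ describes both the scattering and the appearance of bound states. At $k>0$, these eigenvalues and those of the finite matrix $J(k)$ give all reflectionless energies. At $k=0$, they give all critical masses, and hence the level count (\ref{count}) and the sum rules (\ref{sumrules}). As $k\to\infty$, they give the rational velocities (\ref{velocity}). The difference between the two channels of Ref.~\cite{Loginov} is explained by the positivity of $E_n(k)$.

The results hold in the external field approximation. The eigenvalues are characterized variationally and bounded explicitly, but we have no closed expression for them. The product formula determines $R$ and $T$, and not the phase of the transmitted wave. For noninteger $N$, we have obtained the exact values (\ref{nonint}) and infinitely many reflectionless states, but not a complete list of such states.

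\appendix

\section{\label{app:A}Coefficient of the logarithm}

The second equation of system (\ref{dual}) shows that the lower component of $\Psi_0$ is
\begin{equation}
q_0=-\frac{2M}{N+1}\,s^{N/2+1}\,[1+O(s)] .
\label{q0}
\end{equation}
Write the lower component of $\widetilde\Psi_0$ as $s^{-N/2}e^{k\vartheta}h$, where $k$ may be real or imaginary. Eliminating $p$ from Eq.~(\ref{dual}) and using $\sin\vartheta\,\partial_\vartheta=s\partial_s$, we obtain
\begin{equation}
(N-s\partial_s)\left[\tfrac12(1+s^2)\,\partial_sh\right]=\left[N(E-k)+2k\,s\partial_s\right]h .
\label{heq}
\end{equation}
By Eqs.~(\ref{psitilde}) and (\ref{q0}),
\begin{equation}
h=\sum_{j\ge0}h_js^j-\frac{2Mb}{N+1}\,s^{N+1}\,[1+O(s)]\ln s,\qquad h_0=1 .
\end{equation}
For $0\le j<N$, the coefficient of $s^j$ in Eq.~(\ref{heq}) gives
\begin{equation}
(N-j)\left[(j+1)h_{j+1}+(j-1)h_{j-1}\right]=2N\left[E-\left(1-\frac{2j}{N}\right)k\right]h_j ,
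\label{rec}
\end{equation}
where $h_{-1}=0$. At order $s^N$, only the logarithmic term contributes to the left-hand side, and we find
\begin{equation}
Mb=N(E+k)\,h_N .
\label{last}
\end{equation}
Equation~(\ref{rec}) with $j=0$ gives $h_1=2(E-k)$, and $h_0$ drops out of the equation with $j=1$. For $0\le j<N$, put
\begin{equation}
h_{j+1}=h_1\,\frac{(2N)^jD_j}{\prod_{i=1}^j(N-i)(i+1)} .
\end{equation}
The recurrence is then satisfied if $D_0=1$, $D_1=E-J_{11}$, and $D_j=(E-J_{jj})D_{j-1}-J_{j-1,j}^2D_{j-2}$. These are the leading principal minors of $E-J(k)$. Therefore
\begin{equation}
h_N=\frac{2(E-k)(2N)^{N-1}}{N!\,(N-1)!}\,\det[E-J(k)] .
\end{equation}
Substitution into Eq.~(\ref{last}), with $E^2-k^2=M^2$, gives Eq.~(\ref{bcoef}).

\section{\label{app:B}Estimates for the Sturm--Liouville problem}

\emph{Growth of $\Delta$.} Iteration of Eq.~(\ref{volterra}) gives $y$ as a power series in $-E$ and $k^2$ with nonnegative coefficients. For real $k$, we therefore have $|\Delta(E,k)|\le\Delta(-|E|,k)$ and $\Delta(-|E|,k)\ge1$.

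Let $E=-\varepsilon<0$, $P=(k^2+N\varepsilon/\sin\vartheta)^{1/2}$, and $u=\dot y/(Py)>0$. Then $u\to0$ as $\vartheta\to0$, and Eq.~(\ref{yeq}) becomes
\begin{equation}
\dot u=P(1-u^2)-u\left(\frac{N}{\sin\vartheta}+\frac{\dot P}{P}\right),\qquad
\left|\frac{\dot P}{P}\right|\le\frac1{2\sin\vartheta}.
\end{equation}
The right-hand side is negative at $u=1$, so $u<1$ throughout. Integrating the equation, we obtain
\begin{equation}
\int_\delta^{\pi-\delta}P(1-u)\,d\vartheta\le\int_\delta^{\pi-\delta}P(1-u^2)\,d\vartheta
\le1+(2N+1)\ln\cot\frac\delta2 .
\end{equation}
For $\delta=(2+k^2+\varepsilon)^{-1}$, the integrals of $P$ over the two omitted intervals are bounded by a constant depending only on $N$. Since $\ln\Delta=\int_0^\pi Pu\,d\vartheta$,
\begin{equation}
0\le\int_0^\pi\sqrt{k^2+\frac{N\varepsilon}{\sin\vartheta}}\;d\vartheta-\ln\Delta(-\varepsilon,k)\le C_N\ln(2+k^2+\varepsilon).
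\label{growth}
\end{equation}
In particular, $\Delta$ has order at most $1/2$ in $E$.

\emph{Bounds on the eigenvalues.} Introduce the Liouville variables
\begin{equation}
\zeta=\int_0^\vartheta\frac{d\vartheta'}{\sqrt{\sin\vartheta'}}\in(0,\ell),\qquad
\eta=s^{N/2}(\sin\vartheta)^{-1/4}\,y,
\end{equation}
where $\ell$ is given in Eq.~(\ref{heavy}). Equation~(\ref{SL}) becomes $-\eta_{\zeta\zeta}+U\eta=NE\eta$, with
\begin{equation}
U=\frac{\alpha_-}{8}\cot\frac\vartheta2+\frac{\alpha_+}{8}\tan\frac\vartheta2+\left(k^2+\frac1{16}\right)\sin\vartheta,\qquad
\alpha_\pm=(N\pm1)^2-\frac14 .
\end{equation}
The boundary conditions $\eta\sim\zeta^{N-1/2}$ and $\eta\sim(\ell-\zeta)^{N+3/2}$ are those of the Friedrichs extension.

Put $\omega=\pi/(2\ell)$, so that $\omega^2=a/2$. We compare $U$ with the P\"oschl--Teller potential
\begin{equation}
U_0=\omega^2\left(\frac{\alpha_-}{\sin^2\omega\zeta}+\frac{\alpha_+}{\cos^2\omega\zeta}\right).
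\end{equation}
With the same boundary conditions, its spectrum consists of the eigenvalues $\omega^2(2n+2N-1)^2$, $n\ge1$.

The function $\wp(\zeta)=\frac18\cot(\vartheta/2)$ satisfies $\wp_\zeta^2=4\wp^3+\wp/16$ and has a pole at $\zeta=0$. Its derivative first vanishes at $\zeta=\ell$. It is therefore the Weierstrass function with $g_2=-1/16$, $g_3=0$, and half-periods $\ell$ and $(1+i)\ell/2$. The difference $G(\zeta)=\wp(\zeta)-\omega^2/\sin^2\omega\zeta$ has the end values $G(0)=-\omega^2/3$ and $G(\ell)=-\omega^2$. The Fourier series of $\wp$ (Eq.~23.8.1 of Ref.~\cite{DLMF}) gives
\begin{equation}
\frac{dG}{d\zeta}=16\omega^3\sum_{j=1}^\infty\frac{j^2Q^j}{1-Q^j}\,\sin2j\omega\zeta,\qquad Q=-e^{-\pi}.
\end{equation}
On $(0,\ell)$ we have $|\sin2j\omega\zeta|\le j\sin2\omega\zeta$. The first coefficient of the series is less than $-0.04$, whereas $\sum_{j\ge2}j^3/(e^{\pi j}-1)<0.02$. Hence $G$ decreases, and $-\omega^2\le G\le-\omega^2/3$.

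We now have
\begin{equation}
U-U_0=\alpha_-G(\zeta)+\alpha_+G(\ell-\zeta)+\left(k^2+\tfrac1{16}\right)\sin\vartheta .
\end{equation}
For $N\ge2$, both $\alpha_\pm$ are positive and their sum is $2N^2+3/2$. For $N=1$, they are $\alpha_-=-1/4$ and $\alpha_+=15/4$. In either case,
\begin{equation}
-\left(2N^2+\tfrac74\right)\omega^2\le U-U_0\le k^2+\tfrac1{16}-\omega^2 .
\end{equation}
Since $U-U_0$ is bounded, the spectrum is discrete. Since $\omega^2>1/16$, the min--max principle gives Eq.~(\ref{bounds}).

\emph{Large $E$ at bounded $k$.} Let $\Lambda=\sqrt{NE}$. The solution $\eta$ corresponding to Eq.~(\ref{yeq}) behaves as
\begin{equation}
\eta\simeq\sqrt2\;8^{-N/2}\,\zeta^{N-1/2}\quad(\zeta\to0),\qquad
\eta\simeq\sqrt2\;8^{N/2}\,\Delta\,(\ell-\zeta)^{-N-1/2}\quad(\zeta\to\ell).
\end{equation}
Let $\hat\eta$ be the solution that behaves as $(\ell-\zeta)^{N+3/2}$ at $\ell$. Evaluating their Wronskian at $\ell$, we find
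\begin{equation}
W\equiv\eta_\zeta\hat\eta-\eta\hat\eta_\zeta=(2N+2)\sqrt2\;8^{N/2}\,\Delta .
\end{equation}
On each half of the interval, $U$ differs by a bounded function from its inverse-square singularity. The standard Bessel approximation (Chap.~12 of Ref.~\cite{Olver}) therefore gives, near the midpoint,
\begin{equation}
\begin{aligned}
\eta&=\sqrt2\;8^{-N/2}(N-1)!\,(2/\Lambda)^{N-1}\left[\sqrt\zeta\,J_{N-1}(\Lambda\zeta)+O(\Lambda^{-3/2})\right],\\
\hat\eta&=(N+1)!\,(2/\Lambda)^{N+1}\left[\sqrt{\ell-\zeta}\,J_{N+1}\bigl(\Lambda(\ell-\zeta)\bigr)+O(\Lambda^{-3/2})\right].
\end{aligned}
\end{equation}
Here $J_{N\pm1}$ are Bessel functions. The derivatives of the error terms are $O(\Lambda^{-1/2})$, and all estimates are uniform for bounded $k$. The large-argument forms of the Bessel functions yield
\begin{equation}
W=\frac2\pi\,\sqrt2\;8^{-N/2}(N-1)!\,(N+1)!\left(\frac2\Lambda\right)^{2N}\left[(-1)^N\cos\Lambda\ell+O(\Lambda^{-1})\right].
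\end{equation}
Equating the two expressions for $W$, we obtain
\begin{equation}
\Delta(E,k)=\frac{(-1)^NN!\,(N-1)!}{\pi(2NE)^N}\left[\cos\left(\ell\sqrt{NE}\right)+O(E^{-1/2})\right].
\label{Deltaasym}
\end{equation}

\emph{Large $k$ at fixed $n$.} Cut the interval at $\vartheta=\delta$ and $\vartheta=\pi-\delta$. Dirichlet conditions at the cuts raise the eigenvalues, and Neumann conditions lower them. On the middle piece, $\mathcal Q\ge k^2\sin\delta/N$, so this piece has no eigenvalues of order $k$. On the end pieces, we use the variables $r=k\vartheta$ and $r=k(\pi-\vartheta)$. Then
\begin{equation}
\frac{\mathcal Q}{k}=\left[1+O(\delta^2)\right]
\frac{\int_0^{k\delta}r^{\pm N}\left(y_r^2+y^2\right)dr}{N\int_0^{k\delta}r^{\pm N-1}y^2\,dr},
\end{equation}
with the upper sign near $0$ and the lower sign near $\pi$. The corresponding eigenvalue equations are $ry_{rr}\pm Ny_r+(N\xi-r)y=0$, where $\xi$ is the eigenvalue. Their solutions admissible at $r=0$ are, respectively,
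\begin{equation}
e^{-r}\,{}_1F_1\!\left(\tfrac N2(1-\xi);N;2r\right),\qquad
r^{N+1}e^{-r}\,{}_1F_1\!\left(1+\tfrac N2(1-\xi);N+2;2r\right).
\end{equation}
As $z\to+\infty$, both ${}_1F_1(\mu;\nu;z)$ and its $z$-derivative equal $\Gamma(\nu)e^zz^{\mu-\nu}[1/\Gamma(\mu)+o(1)]$, locally uniformly in $\mu$ \cite{DLMF}. By Hurwitz's theorem, the Dirichlet and Neumann eigenvalues both converge to the zeros of $1/\Gamma(\mu)$ as $k\to\infty$. These zeros are $\xi=1+2j/N$, with $j\ge0$ on the first piece and $j\ge1$ on the second. Merging the two sequences and letting $\delta\to0$, we find $E_n(k)/k\to1+2\lfloor n/2\rfloor/N$, which is Eq.~(\ref{velocity}).

\begin{thebibliography}{99}
\bibitem{JR} R. Jackiw and C. Rebbi, Phys. Rev. D \textbf{13}, 3398 (1976).
\bibitem{GW} J. Goldstone and F. Wilczek, Phys. Rev. Lett. \textbf{47}, 986 (1981).
\bibitem{Gani} V. A. Gani, A. Gorina, I. Perapechka, and Ya. Shnir, \emph{Remarks on sine-Gordon kink-fermion system: localized modes and scattering}, arXiv:2205.13437.
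\bibitem{Loginov} A. Yu. Loginov, \emph{Scattering of fermionic isodoublets on the sine-Gordon kink}, arXiv:2202.13086.
\bibitem{Blas} H. Blas, R. P. N. Laeber Fleitas, and J. Silva Barroso, \emph{Heun-function analysis of the Dirac spinor spectrum in a sine-Gordon soliton background}, arXiv:2601.12504.
\bibitem{SY} J. Satsuma and N. Yajima, Prog. Theor. Phys. Suppl. \textbf{55}, 284 (1974).
\bibitem{HRP} R. R. Hartmann, N. J. Robinson, and M. E. Portnoi, Phys. Rev. B \textbf{81}, 245431 (2010).
\bibitem{HP} R. R. Hartmann and M. E. Portnoi, \emph{Quasi-exact solution to the Dirac equation for the hyperbolic secant potential}, Phys. Rev. A \textbf{89}, 012101 (2014), arXiv:1305.4652.
\bibitem{BILT} G. Bonelli, C. Iossa, D. Panea Lichtig, and A. Tanzini, Commun. Math. Phys. \textbf{397}, 635 (2023).
\bibitem{LN} O. Lisovyy and A. Naidiuk, J. Phys. A \textbf{55}, 434005 (2022).
\bibitem{CLMR} A. Castro, J. M. Lapan, A. Maloney, and M. J. Rodriguez, \emph{Black hole scattering from monodromy}, arXiv:1304.3781.
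\bibitem{NC} F. Novaes and B. Carneiro da Cunha, \emph{Isomonodromy, Painlev\'e transcendents and scattering off of black holes}, arXiv:1404.5188.
\bibitem{Weidmann} J. Weidmann, \emph{Spectral Theory of Ordinary Differential Operators}, Lecture Notes in Mathematics Vol. 1258 (Springer, Berlin, 1987).
\bibitem{DKC} N. Dombey, P. Kennedy, and A. Calogeracos, Phys. Rev. Lett. \textbf{85}, 1787 (2000).
\bibitem{DLMF} \emph{NIST Handbook of Mathematical Functions}, edited by F. W. J. Olver, D. W. Lozier, R. F. Boisvert, and C. W. Clark (Cambridge University Press, Cambridge, 2010), Secs. 13.7 and 23.8.
\bibitem{Olver} F. W. J. Olver, \emph{Asymptotics and Special Functions} (Academic Press, New York, 1974).
\end{thebibliography}

\end{document}
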